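\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\begin{center}
{\Large\bf Log-Concavity of Conic Intrinsic Volumes\\[4pt]
without Mixed Volumes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip3mm

\begin{abstract}
Let $v_0(C),\ldots,v_n(C)$ be the conic intrinsic volumes of a closed convex
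cone $C\subseteq\R^n$. Fu and Wang deduced from the Alexandrov--Fenchel
inequality that
\[
 v_k(C)^2\ge\rho_k\rho_{n-k}v_{k-1}(C)v_{k+1}(C),\qquad 1\le k\le n-1,
\]
with explicit constants $\rho_l>1$. We give a direct proof, with the same
constants, that uses no mixed volumes and quotes no geometric inequality. For a
smooth cone, the statement concerns the total mean curvatures of a convex
hypersurface in the sphere. Each case then follows by solving one linear
elliptic equation and integrating by parts.
\end{abstract}

\section{Introduction}
A closed convex cone $C\subseteq\R^n$ determines a probability distribution
\[
 v_0(C),v_1(C),\ldots,v_n(C),
\]
whose terms are called its conic intrinsic volumes. They are the coefficients
of the Steiner formula on the sphere, and they control the behaviour of $C$
under random rotations and projections; see
\cite{ALMT,McCoyTropp,SchneiderWeil}.

Amelunxen conjectured that this distribution is always log-concave
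\cite[Conjecture~4.4.16]{Amelunxen}, and Fu and Wang recently proved a stronger
statement \cite[Theorem~1.1]{FuWang}. Let $\omega_j$ be the volume of the unit
ball $B^j\subseteq\R^j$, with $\omega_0=1$, and put
\begin{equation}\label{eq:w}
 w_k(C)=\frac{\omega_k\omega_{n-k}}{\binom nk}\,v_k(C).
\end{equation}
By an identity of Takemura and Kuriki \cite[Theorem~2.1]{TakemuraKuriki}, the
numbers $w_k(C)$ are the mixed volumes of $C\cap B^n$ and $C^\circ\cap B^n$,
where $C^\circ$ is the polar cone. Fu and Wang derived this identity for all
closed convex cones from the Master Steiner formula and then invoked the
Alexandrov--Fenchel inequality. Their deduction is brief because that theorem
carries the difficulty. Its usual proofs pass through an elliptic eigenvalue
problem or an induction over strongly isomorphic polytopes; see
\cite[Section~7.3]{Schneider} and \cite{ShenfeldVanHandel}.

The purpose of this note is to remove that dependence. For a smooth cone, the
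$w_k(C)$ with $1\le k\le n-1$ are proportional to the integrals of the
normalized mean curvatures $H_j$ of $\partial C\cap\Sph$. Newton's inequality
$H_j^2\ge H_{j-1}H_{j+1}$ holds at every point, and the problem is to pass to
the integrals. We do so by adding a suitable Hessian to the shape operator.
Stokes' theorem shows that the resulting error has the right sign. Apart from
basic facts on intrinsic volumes and smooth approximation, we quote only the
Gauss--Lucas theorem, the solvability of the Poisson and Neumann problems, and
Reilly's integral identity. There are no mixed volumes, no eigenvalue problem,
and no induction.

The method has several precedents. In Proposition~\ref{prop:main} below, the
case $j=0$ is due to Reilly \cite{Reilly80}. The case $j=1$ is equivalent to an
estimate for nearly umbilical hypersurfaces \cite{Perez,ChengZhou} that comes
from the almost-Schur argument of De Lellis and Topping \cite{DeLellisTopping}.
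Combining a pointwise inequality for mixed discriminants with integration by
parts is the Bochner method of \cite{ShenfeldVanHandel}. The closest work is
that of Bi and Hu \cite{BiHu}, who use the same scheme as ours, including the
auxiliary linear equation, for weighted curvature integrals in hyperbolic
space. (Xu \cite{Xu} treats such weighted integrals by mixed volumes.) What we
add is that the unweighted spherical version of the scheme proves the conic
theorem, and that its integral identities all come from one application of
Stokes' theorem, with no computation involving the curvature tensor.

For $l\ge1$, let
$\rho_l=\frac{l+1}{l}\frac{\omega_{l-1}\omega_{l+1}}{\omega_l^2}$.

\begin{theorem}[Fu--Wang]\label{thm:main}
If $n\ge1$ and $C\subseteq\R^n$ is a closed convex cone, then
\begin{equation}\label{eq:main}
 v_k(C)^2\ge\rho_k\rho_{n-k}v_{k-1}(C)v_{k+1}(C),\qquad 1\le k\le n-1.
\end{equation}
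\end{theorem}

\section{Preliminaries}
Let $\sigma$ and $\dist$ be the surface measure and the geodesic distance on
$\Sph$. For a closed convex cone $C\ne\{0\}$, put $\Omega=C\cap\Sph$. The
spherical Steiner formula states that, for $0<\varepsilon<\pi/2$,
\begin{multline}\label{eq:steiner}
 \sigma\{x\in\Sph:0<\dist(x,\Omega)\le\varepsilon\}\\
 =\sum_{k=1}^{n-1}k(n-k)\,\omega_k\omega_{n-k}\,v_k(C)
  \int_0^\varepsilon\cos^{k-1}\theta\,\sin^{n-k-1}\theta\,d\theta .
\end{multline}
Moreover, $v_n(C)=\sigma(\Omega)/(n\omega_n)$ and $v_k(C^\circ)=v_{n-k}(C)$,
and each $v_k$ is continuous under Hausdorff convergence of $\Omega$. A linear
subspace has only one nonzero intrinsic volume. For these facts see
\cite[Section~6.5]{SchneiderWeil}, where the index is shifted by one, and
\cite{McCoyTropp}.

The \emph{mixed discriminant} of endomorphisms $A_1,\ldots,A_m$ of a Euclidean
space with orthonormal basis $e_1,\ldots,e_m$ is
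\begin{equation}\label{eq:D}
 D(A_1,\ldots,A_m)=\frac1{m!}\sum_{\pi}
 \det\bigl(A_{\pi(1)}e_1,\ldots,A_{\pi(m)}e_m\bigr),
\end{equation}
the sum being over all permutations. It is the unique symmetric multilinear
form with $D(A[m])=\det A$, where $A[r]$ stands for $r$ copies of $A$. If
$A_2,\ldots,A_m$ are diagonal with positive diagonal entries, then
\eqref{eq:D} gives constants $\tau_i>0$ such that
\begin{equation}\label{eq:positive}
 D(A,A_2,\ldots,A_m)=\sum_{i=1}^m\tau_iA_{ii}\qquad\text{for every }A.
\end{equation}

We use two standard existence results for smooth data
\cite[Chapter~5]{Taylor}. On a closed connected Riemannian manifold, if $T$ is
a field of positive definite symmetric endomorphisms and $\int f=0$, then
$\Div(T\nabla u)=f$ has a smooth solution. On a compact connected Riemannian
manifold $\Omega$ with boundary $M$ and outer unit normal $q$, the problem
$\Delta u=f$, $\partial_qu=g$ has a smooth solution if
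$\int_\Omega f=\int_Mg$. In the latter setting, let $S=\nabla q$ be the shape
operator of $M$. Reilly's identity \cite{Reilly77}, for a smooth function $u$
with $\partial_qu=1$ on $M$, reads
\begin{equation}\label{eq:reilly}
 \int_\Omega\bigl((\Delta u)^2-|\nabla^2u|^2\bigr)
 =\int_\Omega\Ric(\nabla u,\nabla u)
 +\int_M\bigl(\tr S+\ip{S\nabla_Mu}{\nabla_Mu}\bigr).
\end{equation}

\section{The curvature representation}\label{sec:curvature}
Let $n\ge3$ and $m=n-2$. Call a cone \emph{smooth} if, after a rotation, it is
generated by $K\times\{1\}$, where $K\subseteq\R^{n-1}$ is a convex body with
$C^\infty$ boundary and positive principal curvatures.

Every closed convex cone $C$ that is not a subspace is a limit of smooth cones.
Indeed, $C^\circ$ is not a subspace either, so after a rotation $x_n\ge0$ on
$C$, with strict inequality somewhere. Then $C$ is the limit, as
$\varepsilon\downarrow0$, of the cones $C\cap\{x_n\ge\varepsilon|x|\}$. Each of
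these is generated by a compact convex subset of $\{x_n=1\}$, and such a set is
a limit of bodies $K\times\{1\}$ as above \cite[Section~3.4]{Schneider}.

For a smooth cone, $M=\partial\Omega$ is a closed connected $m$-dimensional
hypersurface of $\Sph$. Let $p\colon M\to\R^n$ be the inclusion and
$q\colon M\to\R^n$ the outer unit normal of $M$ in the sphere. The tangent
space of $M$ is $\{p,q\}^\perp$. On it, $dp$ is the identity $I$ and $dq$ is
the symmetric shape operator $S$. Radial projection multiplies the second
fundamental form of $\partial K$ by a positive function, so $S$ is positive
definite. Set
\[
 H_j=D(S[j],I[m-j]),\qquad a_j=\int_MH_j\quad(0\le j\le m),\qquad
 a_{-1}=(m+1)\,\sigma(\Omega).
\]
All these quantities are positive. The following formula is classical.

\begin{proposition}[Curvature representation]\label{prop:rep}
For a smooth cone $C$,
\[
 w_k(C)=\frac{a_{n-1-k}}{n(n-1)},\qquad 1\le k\le n.
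\]
\end{proposition}

\begin{proof}
The case $k=n$ is the formula for $v_n(C)$. The map
$(p,\theta)\mapsto p\cos\theta+q\sin\theta$ takes $M\times(0,\varepsilon]$
bijectively onto the set measured in \eqref{eq:steiner}, with Jacobian
\[
 \det(I\cos\theta+S\sin\theta)
 =\sum_{j=0}^m\binom mjH_j\cos^{m-j}\theta\,\sin^j\theta .
\]
Comparing coefficients in \eqref{eq:steiner} gives
$k(n-k)\omega_k\omega_{n-k}v_k(C)=\binom{n-2}{k-1}a_{n-1-k}$ for
$1\le k\le n-1$. Now use $k(n-k)\binom nk=n(n-1)\binom{n-2}{k-1}$.
\end{proof}

\section{Strengthened log-concavity and its sharpness}\label{sec:proof}
We keep the smooth cone and the notation of Section~\ref{sec:curvature}. For a
fixed $j$ with $1\le j\le m-1$, define a symmetric bilinear form on the
endomorphisms of each tangent space of $M$ by
\[
 Q(A,B)=D(A,B,S[j-1],I[m-j-1]).
\]
Thus $Q(I,I)=H_{j-1}$, $Q(S,I)=H_j$ and $Q(S,S)=H_{j+1}$.

The first lemma is a special case of Alexandrov's inequality for mixed
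discriminants. We prove it by G\aa rding's method \cite{Garding}.

\begin{lemma}\label{lem:pointwise}
If $A$ is symmetric and $Q(A,I)=0$, then $Q(A,A)\le0$.
\end{lemma}

\begin{proof}
Let $F(s,t)=\det(A+sI+tS)$ and fix $s$ with $\operatorname{Im}s>0$. When
$\operatorname{Im}t\ge0$, the matrix $A+sI+tS$ has positive definite imaginary
part and is therefore invertible. So $F(s,\cdot)$, which has degree $m$, has
all its zeros in the open lower half-plane. By the Gauss--Lucas theorem the
same holds for its derivatives, and hence $\partial_t^{j-1}F(s,0)\ne0$. With
$r=m-j+1\ge2$, this derivative is a positive constant times
\[
 D\bigl((A+sI)[r],S[j-1]\bigr)
 =Q(I,I)s^r+rQ(A,I)s^{r-1}+\binom r2Q(A,A)s^{r-2}+\cdots .
\]
This real polynomial has no zeros in the upper half-plane, so its zeros
$s_1,\ldots,s_r$ are real. Their sum is $0$ by hypothesis. Consequently
\[
 \binom r2\frac{Q(A,A)}{Q(I,I)}=\sum_{i<l}s_is_l=-\frac12\sum_is_i^2\le0.
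 \qedhere
\]
\end{proof}

For a tangent vector field $X$ on $M$, the endomorphism $\nabla X$ is the
tangential part of $dX$. The next proof uses determinants of vector-valued
forms, a classical device for integral formulas \cite{Chern}.

\begin{lemma}\label{lem:stokes}
Every smooth tangent vector field $X$ on $M$ satisfies
\[
 \int_MQ(\nabla X,I)=\int_MQ(\nabla X,S)=0,\qquad
 \int_MQ(\nabla X,\nabla X)\ge0.
\]
\end{lemma}

\begin{proof}
For $\R^n$-valued forms on $M$, with components indicated by superscripts, put
\[
 \det(\alpha_1,\ldots,\alpha_n)
 =\sum_\pi\sgn(\pi)\,\alpha_1^{\pi(1)}\wedge\cdots\wedge\alpha_n^{\pi(n)}.
\]
This vanishes wherever all entries take values in one hyperplane. Let $\Theta$
denote the list $dq[j-1],dp[m-j-1]$, and orient $M$ so that a positive tangent
basis, preceded by $p,q$, is positive in $\R^n$. For $\R^n$-valued $1$-forms
$\alpha,\beta$ with tangential parts $\alpha^\top,\beta^\top$, formula
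\eqref{eq:D} gives
\begin{equation}\label{eq:forms}
 \det(p,q,\alpha,\beta,\Theta)=m!\,Q(\alpha^\top,\beta^\top)\,d\mathrm{vol}_M .
\end{equation}

For any smooth $Y\colon M\to\R^n$,
\begin{align*}
 d\det(p,q,X,dY,\Theta)
 ={}&\det(dp,q,X,dY,\Theta)+\det(p,dq,X,dY,\Theta)\\
 &+\det(p,q,dX,dY,\Theta).
\end{align*}
In the first term on the right, every entry except $dY$ takes values in
$p^\perp$. We may therefore replace $dY$ there by $\xi p$, where
$\xi=\ip{dY}{p}$. In the second term we may likewise replace $dY$ by $\eta q$,
where $\eta=\ip{dY}{q}$. Exchanging two columns and commuting two $1$-forms
each change the sign, so
\begin{align*}
 \det(dp,q,X,\xi p,\Theta)&=\det(p,q,\xi X,dp,\Theta),\\
 \det(p,dq,X,\eta q,\Theta)&=\det(p,q,\eta X,dq,\Theta).
\end{align*}
Stokes' theorem and \eqref{eq:forms} now give
\begin{equation}\label{eq:stokes}
 \int_MQ\bigl(\nabla X,(dY)^\top\bigr)
 =\int_M\bigl(Q(-\xi X,I)+Q(-\eta X,S)\bigr).
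\end{equation}

For $Y=p$ and $Y=q$ we have $\xi=\eta=0$, which proves the two identities. For
$Y=X$, differentiating $\ip Xp=\ip Xq=0$ gives $-\xi=\ip X{dp}$ and
$-\eta=\ip X{dq}$. In an orthonormal eigenbasis of $S$, with eigenvalues
$\kappa_i>0$, the endomorphisms $-\xi X$ and $-\eta X$ then have diagonal
entries $X_i^2$ and $\kappa_iX_i^2$. By \eqref{eq:positive}, the right side of
\eqref{eq:stokes} is nonnegative.
\end{proof}

\begin{proposition}[Log-concavity of total mean curvatures]\label{prop:main}
For a smooth cone,
\[
 a_j^2\ge a_{j-1}a_{j+1},\qquad 0\le j\le m-1.
\]
\end{proposition}

\begin{proof}
Suppose first that $j\ge1$. By \eqref{eq:positive}, $Q(A,I)=\tr(TA)$ for a
smooth field $T$ of positive definite symmetric endomorphisms. For smooth
functions $u$ and $\varphi$, Lemma~\ref{lem:stokes} with $X=\varphi\nabla u$
gives $\int_M\varphi\,Q(\nabla^2u,I)=-\int_M\ip{T\nabla u}{\nabla\varphi}$.
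Hence
\[
 Q(\nabla^2u,I)=\Div(T\nabla u).
\]
Put $c=a_j/a_{j-1}$ and $B=S-cI$. Since $\int_MQ(B,I)=a_j-ca_{j-1}=0$, we can
solve $\Div(T\nabla u)=-Q(B,I)$. The symmetric field $A=B+\nabla^2u$ then
satisfies $Q(A,I)=0$ at every point. Lemma~\ref{lem:pointwise}, followed by
Lemma~\ref{lem:stokes} with $X=\nabla u$, yields
\begin{align*}
 0\ge\int_MQ(A,A)
 &=\int_MQ(B,B)+2\int_MQ(\nabla^2u,B)+\int_MQ(\nabla^2u,\nabla^2u)\\
 &\ge\int_MQ(B,B)
 =a_{j+1}-2ca_j+c^2a_{j-1}
 =a_{j+1}-\frac{a_j^2}{a_{j-1}} .
\end{align*}

For $j=0$ we follow Reilly \cite{Reilly80}. Solve
$\Delta u=a_0/\sigma(\Omega)$ in $\Omega$ with $\partial_qu=1$ on $M$. We have
$|\nabla^2u|^2\ge(\Delta u)^2/(m+1)$ and $\tr S=mH_1$, while $\Ric$ and $S$ are
positive. Thus \eqref{eq:reilly} gives
\[
 \frac m{m+1}\,\frac{a_0^2}{\sigma(\Omega)}\ge ma_1,
\]
which is $a_0^2\ge a_{-1}a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
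With $b_l=l!\,\omega_l$, we have $w_k=b_kb_{n-k}v_k/n!$ and
$\rho_l=b_{l-1}b_{l+1}/b_l^2$. So \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:wlc}
 w_k(C)^2\ge w_{k-1}(C)w_{k+1}(C).
\end{equation}
There is nothing to prove if $n=1$, and the right side vanishes if $C$ is a
subspace. Any other cone in the plane is a sector of angle $\alpha\in[0,\pi]$.
For it, $(w_0,w_1,w_2)=\bigl(\frac{\pi-\alpha}2,1,\frac\alpha2\bigr)$, and
$w_0w_2\le\pi^2/16<1$.

Let $n\ge3$. For $2\le k\le n-1$, Propositions~\ref{prop:rep}
and~\ref{prop:main}, with $j=n-1-k$, prove \eqref{eq:wlc} for smooth cones.
Approximation and continuity extend it to all closed convex cones. Finally, the
case $k=1$ for $C$ is the case $k=n-1$ for $C^\circ$.
\end{proof}

As noted in \cite{FuWang}, the sequence
$b_l=2^l\pi^{(l-1)/2}\Gamma(\frac{l+1}2)$ is strictly log-convex. Hence
$\rho_l>1$, and \eqref{eq:main} contains Amelunxen's conjecture.

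\medskip
\noindent\emph{Sharpness.}
Let $n\ge3$ and let $\Omega$ be a spherical cap of radius $\alpha<\pi/2$. Then
$S=(\cot\alpha)I$, so $a_j=a_0\cot^j\alpha$ for $0\le j\le m$, and equality
holds in \eqref{eq:main} for $2\le k\le n-2$. Also,
\[
 \frac{a_0^2}{a_{-1}a_1}
 =\frac{\sin^m\alpha\,\tan\alpha}{(m+1)\int_0^\alpha\sin^m\theta\,d\theta}
 \longrightarrow1\qquad\text{as }\alpha\downarrow0 .
\]
Together with polarity, this shows that for $n\ge3$ none of the constants in
\eqref{eq:main} can be increased.

\end{document}
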